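# On the Strategyproof Alternatives to the Geometric Median

Claude

*Autonomous unpublished manuscript*

**Abstract.** The geometric median treats all voters and all directions alike, stays in the convex hull of the votes, and resists any minority of attackers. It also rewards lying. We determine what can replace it when voters minimize their expected squared distance to the outcome. In every dimension, we characterize all randomized strategyproof rules that commute with isometries: up to a constant, each gives the same losses as one-dimensional votes held along random axes. We then construct an exactly strategyproof rule with all the above properties, prove that its losses are uniquely determined, and show that it approaches the geometric median when the votes are spread over many directions. Finally, we compute the exact minimax risk of robust Gaussian mean estimation over *all* strategyproof rules. An $\varepsilon$-fraction of corrupted votes forces an error of $\varepsilon\sqrt d$ in dimension $d$, so strategyproofness excludes dimension-free robustness.

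## 1 INTRODUCTION

A rule that aggregates gradients, models or preferences faces two threats. A few participants may send arbitrary vectors, and every participant may distort their report to pull the result their way. The geometric median handles the first threat. El-Mhamdi et al. (2023) studied how it handles the second. They showed that a liar's gain is unbounded in the worst case, and bounded it asymptotically for independent votes. They also explained why the usual truthful substitute is unsatisfactory. The coordinate-wise median depends on the axes and can leave the convex hull, so it may turn valid budgets or covariance matrices into invalid ones.

Two questions lie behind their analysis. Can an exactly strategyproof rule keep the qualities of the geometric median? And how much robustness must any strategyproof rule give up? For deterministic rules, the first answer is negative in dimension three or more (Peters et al., 1992). We answer both questions for randomized rules, under squared-distance losses.

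**Contributions.** Our main contribution is a characterization of all strategyproof rules that commute with isometries (Theorem 1). It holds for any dimension and any number of voters, and assumes neither continuity nor anonymity.

Our second contribution is the *localized median* (Theorem 2). It is strategyproof on every profile, anonymous, isometry-equivariant, resilient to any minority, and valued in the convex hull. For an odd number of voters, every rule with these properties gives the same losses.

Third, we show that this rule matches the total distance of the geometric median up to a factor $1+O(\lambda)$, where $1/\lambda$ is an effective dimension of the profile (Theorem 3). The same guarantee holds for the randomly rotated coordinate-wise median.

Fourth, we drop all symmetry assumptions and prove that the coordinate-wise median is *exactly* minimax among strategyproof estimators of a contaminated Gaussian mean (Theorem 4). Its well-known $\sqrt d$ loss is thus forced by incentives.

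**Background.** Strategyproof rules on the line were characterized by Moulin (1980), and by Ehlers et al. (2002) in the randomized case. For Euclidean preferences, the characterizations of Kim and Roush (1984) in the plane and of Jia (2026) in all dimensions concern deterministic rules. We know of no earlier characterization of individually strategyproof randomized rules for these preferences beyond the line.

**Roadmap.** Section 2 sets up the model, and Section 3 gives the characterization. Section 4 studies the localized median, and Section 5 treats robust estimation. Sections 6 and 7 discuss earlier work and open problems. The appendices contain the proofs.

## 2 MODEL

There are $n$ voters. A profile $x=(x_1,\dots,x_n)$ of votes in $\mathbb R^d$ is viewed as a $d\times n$ matrix, so $u^Tx\in\mathbb R^n$ lists the projections of the votes on $u$. We write $x+v$ for the profile with $v$ added to every vote. Throughout, $\xi$ is a standard Gaussian vector in $\mathbb R^d$ and $e$ is a fixed unit vector.

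A *rule* measurably assigns to each profile a random vector $\mathrm{Vote}(x)$ with finite second moment. The *loss* of a target $t$ is
$$
L(t,x)=\mathbb E\|\mathrm{Vote}(x)-t\|^2=\|t\|^2-2\,t\cdot g(x)+2h(x),
$$
where $g(x)=\mathbb E\,\mathrm{Vote}(x)$ and $h(x)=\frac12\mathbb E\|\mathrm{Vote}(x)\|^2$.

### 2.1 Strategyproofness of Randomized Rules

**Definition 1.** A rule is *strategyproof* if $L(x_i,x)\le L(x_i,x')$ whenever $x$ and $x'$ differ only in vote $i$.

For deterministic rules, this is the usual definition. It also covers *universally* strategyproof rules, which are lotteries over deterministic strategyproof ones. More generally, it covers rules for which truth-telling stochastically dominates lying, in the sense of Gibbard (1977). Our necessary conditions and lower bounds apply to all these classes. Truthfulness for the expected *unsquared* distance alone is a different notion, discussed in Section 7.

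### 2.2 The Properties of the Geometric Median

**Definition 2.** A rule is

- *anonymous* if permuting the votes leaves the law of its output unchanged;
- *neutral* if $\mathrm{Vote}(Ox+v)$ has the law of $O\,\mathrm{Vote}(x)+v$, for all orthogonal $O$ and all $v$;
- *unanimous* if $\mathrm{Vote}(v,\dots,v)=v$ almost surely;
- *hull-valued* if its output lies almost surely in the convex hull of the votes;
- *resilient* if $\mathbb E\|\mathrm{Vote}(x)\|^2$ stays bounded when fewer than $n/2$ votes vary and the others are fixed.

For odd $n$, the geometric median has all five properties.

## 3 NEUTRALITY AND STRATEGYPROOFNESS

### 3.1 Sliced Rules

A *balanced capacity* is a nondecreasing set function $w:2^{[n]}\to[0,1]$ with $w(\emptyset)=0$ and $w(S)+w([n]\setminus S)=1$. One may read $w(S)$ as the probability that coalition $S$ is winning. For $\tau\in(0,1)$ and $z\in\mathbb R^n$, let
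$$
q_\tau(z)=\max_{S:\,w(S)>\tau}\ \min_{i\in S}z_i,\qquad m_w(z)=\int_0^1q_\tau(z)\,d\tau .
$$

The *sliced rule* of $w$ draws a uniform $\tau$ and an independent uniform orthonormal basis $(e_1,\dots,e_d)$. It outputs $\sum_a q_\tau(e_a^Tx)\,e_a$.

As a function of one vote, $q_\tau$ is the projection onto an interval. Sliced rules are therefore universally strategyproof. They are also neutral and unanimous. Since $\|\xi\|$ is independent of the direction of $\xi$ and $\mathbb E\|\xi\|^2=d$, their mean and loss are
$$
g_w(x)=\mathbb E\big[\xi\,m_w(\xi^Tx)\big],\qquad L_w(t,x)=\mathbb E\big(q_\tau(\xi^Tx)-\xi\cdot t\big)^2. \tag{1}
$$

### 3.2 Every Neutral Strategyproof Rule Has Sliced Losses

**Theorem 1.** *Let $n,d\ge1$. A neutral rule is strategyproof if and only if $L=L_w+c$ for a balanced capacity $w$ and a constant $c\ge0$. The pair $(w,c)$ is unique, and $c=0$ exactly when the rule is unanimous.*

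If the rule is anonymous, then $w(S)$ depends only on $|S|$, and each $q_\tau$ is an order statistic. Writing $z_{(j)}$ for the $j$-th smallest entry of $z$, we get
$$
L_w(t,x)=\sum_{j=1}^n\pi_j\,\mathbb E\big((\xi^Tx)_{(j)}-\xi\cdot t\big)^2 \tag{2}
$$
for a probability vector $\pi$ with $\pi_j=\pi_{n+1-j}$.

The theorem determines the mean and the total variance of the outcome, which is all that the voters care about. It leaves the rest of the law free. Section 4 uses this freedom.

### 3.3 Proof Techniques

The proof, in Appendix A, has three steps.

**1. From incentives to differential equations.** The mean $g$ is the gradient of a convex function of each vote. Neutrality makes it Lipschitz and homogeneous. Being a gradient in all votes at once forces the equations that John (1938) found for the X-ray transform.

**2. From $d$ dimensions to one.** We prove a mean-value identity for these equations. It recovers $g(x)$ from the values of $g$ on the projections of $x$ onto lines.

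**3. Solving the line.** On a line, $g$ is linear as long as the order of the votes is fixed. It is then determined by the profiles with two distinct votes, which define $w$.

## 4 A STRATEGYPROOF MEDIAN

In this section $n$ is odd. Let $M_x(\xi)$ be the median of the numbers $\xi\cdot x_i$. The majority capacity has loss
$$
L_{\rm med}(t,x)=\mathbb E\big(M_x(\xi)-\xi\cdot t\big)^2 .
$$
Its sliced rule is the randomly rotated coordinate-wise median, which can leave the convex hull. We now obtain the same losses without leaving it.

### 4.1 The Localized Median

The function $M_x$ is piecewise linear. For almost every $\xi$, its gradient $\nabla M_x(\xi)$ is the vote whose projection on $\xi$ is the median.

**Definition 3.** The *localized median* draws $\xi$ and an independent uniform $\tau\in(0,1)$, and outputs
$$
\mathrm{Lm}(x)=\mathbb E_{\xi'}\Big[\nabla M_x\big(\sqrt\tau\,\xi+\sqrt{1-\tau}\,\xi'\big)\Big],
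$$
where $\xi'$ is an independent copy of $\xi$.

The rule thus reveals part of a random direction. It then weights each vote by its conditional probability of being the median in that direction.

**Theorem 2.** *Let $n$ be odd and $d\ge1$.*

*(a) The localized median has loss $L_{\rm med}$. It is strategyproof, anonymous, neutral, hull-valued and resilient. If all but $f<n/2$ votes lie within distance $\Delta$ of $t$, then*
$$
\mathbb E\|\mathrm{Lm}(x)-t\|^2\le\frac{2(n-f)}{n+1-2f}\,\Delta^2 .
$$

*(b) Every neutral, unanimous, resilient and strategyproof rule has loss $L_{\rm med}$.*

The rule applies to any convex set of decisions, including budgets and positive semidefinite matrices. For even $n$, discarding a uniformly random voter first preserves the five properties listed in (a).

### 4.2 The Localized Median Approaches the Geometric Median

Let $o$ be a geometric median of a non-unanimous profile. Put $r_i=\|x_i-o\|$ and $\bar r=\frac1n\sum_i r_i$. When $r_i>0$, let $u_i=(x_i-o)/r_i$. Define
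$$
\lambda=\lambda_{\max}\Big(\frac1n\sum_{i:\,r_i>0}u_iu_i^T\Big).
$$
This number is small when the voters pull on $o$ in many different directions. For independent standard Gaussian votes, it tends to $1/d$ as $n\to\infty$.

**Theorem 3.** *There is an absolute constant $C$ such that every rule with loss $L_{\rm med}$ satisfies, on every such profile,*
$$
\mathbb E\|\mathrm{Vote}(x)-o\|^2\le C\lambda\,\bar r^{\,2},
\qquad
\mathbb E\sum_i\|\mathrm{Vote}(x)-x_i\|\le(1+C\lambda)\sum_i\|o-x_i\| .
$$

When the $r_i$ are equal, the Hessian of the total distance at $o$ has condition number at most $1/(1-\lambda)$. Small $\lambda$ then corresponds to the regime in which El-Mhamdi et al. find the geometric median nearly strategyproof. Theorem 3 shows that exact strategyproofness costs little there.

## 5 THE PRICE OF STRATEGYPROOFNESS

Let $n=2k-1$, $0\le f<n/2$ and $N=n-f$. Some $f$ voters submit arbitrary fixed vectors. The other $N$ votes are independent with law $\mathcal N(\mu,I_d)$. Define
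$$
\mathrm{Risk}=\sup\,\mathbb E\|\mathrm{Vote}(x)-\mu\|^2,\qquad \mathrm{Err}=\sup\,\mathbb E\|g(x)-\mu\|,
$$
where the suprema range over $\mu$, the corrupted voters and their votes. The second quantity is the error that remains after averaging out the rule's own randomness. Let $Z_{(1)}\le\dots\le Z_{(N)}$ be the order statistics of $N$ independent standard normal variables.

**Theorem 4.** *Every strategyproof rule, neutral or not, satisfies*
$$
\mathrm{Risk}\ge d\;\mathbb E Z_{(k)}^2
\qquad\text{and}\qquad
\mathrm{Err}\ge\frac fn\sqrt d .
$$
*The coordinate-wise median and the localized median both have risk exactly $d\,\mathbb E Z_{(k)}^2$.*

**Interpretation.** With $f=0$, the optimal risk is asymptotic to $\pi d/(2n)$, against $d/n$ for the average. Now let $\varepsilon=f/n$ be positive and at most $1/4$. Without incentive constraints, risk $O(d/n+\varepsilon^2)$ is attainable (see Chen et al., 2018, and Remark 1 in Appendix C). Every strategyproof rule has risk at least $\varepsilon^2d$. For $n\ge d/\varepsilon^2$, strategyproofness therefore multiplies the error by a factor of order $\sqrt d$.

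## 6 RELATED WORK

The closest structural result is due to Jia (2026). It identifies the deterministic, anonymous, unanimous, translation-equivariant strategyproof rules with bounded individual influence as coordinate-wise order statistics. Our Lemmas 1 and 2 parallel its automatic continuity and homogeneity results. For lotteries, Dutta et al. (2002) obtain random dictatorship on the much larger domain of strictly convex preferences, and Tang et al. (2020) treat the stronger requirement of group strategyproofness.

For total distance, the coordinate-wise median has worst-case ratio $\sqrt{6\sqrt3-8}\approx1.547$ over all dimensions (Gravin and Jia, 2025). No deterministic strategyproof rule does uniformly better (Jia, 2026). Random rotation was suggested by Meir (2019) and by Goel and Hann-Caruthers (2023). Barak (2026) showed that its ratio is $4/\pi$ in the plane, and lies between $\sqrt2-o(1)$ and $1.547$ in high dimension. Theorem 3 shows that its bad profiles must have bounded effective dimension.

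The mean of the localized median is the *projection median* of Durocher and Kirkpatrick (2009). Durocher et al. (2017) wrote it as a weighted average of the votes, and Barak (2026) noted that it is manipulable as a deterministic rule. Theorem 2 characterizes it by incentives and shows that the noise needed to make it truthful fits in the convex hull. The variance identity behind Definition 3 is classical, being a form of the Clark–Ocone formula.

Caragiannis et al. (2016) studied truthful mean estimation on the line. Diakonikolas et al. (2016) and Lai et al. (2016) gave efficient estimators that avoid the $\varepsilon\sqrt d$ error of the usual medians. Our reduction to neutral rules follows the Hunt–Stein averaging argument of statistical decision theory.

## 7 CONCLUSION

Under squared-distance losses, neutral strategyproof voting reduces to voting on random lines. This yields an essentially unique truthful counterpart of the geometric median, and the exact cost of truthfulness in robust Gaussian estimation.

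The characterization does not extend to rules that are truthful only for the expected unsquared distance. An equal lottery between the average and a random vote is truthful in that sense, neutral and unanimous. Yet it has the mean of random dictatorship and only half its variance. Whether the $\sqrt d$ barrier persists for that notion remains open. We also do not settle Barak's conjecture that random rotation has worst-case ratio at most $\sqrt2$.

# Appendix

**Organization.** Appendix A proves Theorem 1, Appendix B proves Theorems 2 and 3, and Appendix C proves Theorem 4.

## A PROOFS OF SECTION 3

Call a pair of functions $(g,h)$ *implementable* if, whenever $x$ and $x'$ differ only in vote $i$,
$$
x_i\cdot\big(g(x')-g(x)\big)\le h(x')-h(x)\le x_i'\cdot\big(g(x')-g(x)\big). \tag{3}
$$
A rule is strategyproof exactly when its pair is implementable. Condition (3) is preserved by averages, pointwise limits, and adding a constant to $h$. Let $(g_w,h_w)$ be the pair of a sliced rule, and note that $h_w(0)=0$.

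We prove the following statement, in which the pair need not come from a rule.

**Proposition 1.** *Let $(g,h)$ be implementable, with $g(Ox+v)=Og(x)+v$ for all orthogonal $O$ and all $v$. Then $g=g_w$ and $h=h_w+h(0)$ for a unique balanced capacity $w$.*

Lemmas 2, 4 and 5 work under its hypotheses.

### A.1 Regularity

**Lemma 1.** *Let $(g,h)$ be implementable, with $g(x+v)=g(x)+v$ for all $v$. Then $g$ is Lipschitz and $h$ is locally Lipschitz. Almost everywhere, the Jacobian $J_i=\partial g/\partial x_i$ is symmetric and $\nabla_ih=J_ix_i$. In particular, $g$ determines $h$ up to a constant.*

*Proof.* Fix all votes but vote $i$, and write $g(s),h(s)$ for the values when that vote is $s$. By (3),
$$
U(s):=s\cdot g(s)-h(s)=\max_{s'}\,[s\cdot g(s')-h(s')].
$$
So $U$ is convex, with subgradient $g(s)$ at $s$.

Add $v$ to the votes one at a time, starting with vote $i$. By (3), no step decreases $v\cdot g$. The total increase is $\|v\|^2$. Hence
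$$
0\le v\cdot\big(g(s+v)-g(s)\big)\le\|v\|^2 .
$$
It follows that $0\le U(s+v)-U(s)-v\cdot g(s)\le\|v\|^2$, so $U$ is differentiable and $\nabla U=g$. The display also shows that $\|s\|^2/2-U(s)$ is convex. Thus $0\preceq\nabla^2U\preceq I$ in the sense of distributions, and $g$ is $1$-Lipschitz in each vote, with symmetric Jacobian. Both claims on $h$ now follow from (3). ∎

**Lemma 2.** *$g(\alpha x)=\alpha g(x)$ for all real $\alpha$.*

*Proof.* Taking $O=-I$ shows that $g$ is odd, so $g(0)=0$. Normalize $h(0)=0$. By substitution in (3), each of the functions $h(-x)$ and $h(x+v)-v\cdot g(x)$ forms an implementable pair with $g$. By Lemma 1, $h$ is therefore even, and
$$
h(x+v)=h(x)+v\cdot g(x)+h(v,\dots,v).
$$
Taking $x=(-v,\dots,-v)$ gives $h(v,\dots,v)=\|v\|^2/2$. Differentiating at $v=0$ then gives, almost everywhere,
$$
g(x)=\sum_i\nabla_ih(x)=\sum_iJ_ix_i .
$$
This is Euler's identity. It shows that $g(\alpha x)/\alpha$ is constant in $\alpha>0$ on almost every ray, hence on every ray by continuity. Oddness handles $\alpha<0$. ∎

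### A.2 Reduction to the Line

For a function of a matrix, let $\partial_{ai}$ be the derivative in the entry of row $a$ and column $i$. We use the following equations, in the sense of distributions:
$$
\partial_{ai}\partial_{bj}\Psi=\partial_{bi}\partial_{aj}\Psi\qquad\text{for all }a,b,i,j. \tag{4}
$$

**Lemma 3.** *Let $\Psi:\mathbb R^{d\times d}\to\mathbb R$ be continuous, homogeneous of degree $2$, and satisfy (4). Suppose that $\Psi(OAO')=\Psi(A)$ for all orthogonal $O,O'$. Then $\Psi$ is a multiple of the squared Frobenius norm.*

*Proof.* The function $\|A\|_F^2$ satisfies all the hypotheses. After subtracting a multiple of it, we may assume that $\Psi$ has mean zero on every Frobenius sphere about $0$. We show that $\Psi=0$.

Let $\gamma$ be the standard Gaussian density on $\mathbb R^{d\times d}$, and let $H=\Psi*\gamma$. Since $\Psi$ has polynomial growth, $H$ is real analytic. It satisfies (4) and has the same invariance as $\Psi$. For $p\ge0$, consider the multilinear form
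$$
T(u_1,\dots,u_p;v_1,\dots,v_p)=\nabla^pH(0)\,[u_1v_1^T,\dots,u_pv_p^T].
$$
It is invariant under simultaneous permutations of the $u$'s and the $v$'s. By (4), it is symmetric in the $u$'s alone, and hence also in the $v$'s alone. By polarization, it is determined by the values $T(u,\dots,u;v,\dots,v)$. Orthogonal invariance makes these a constant multiple of $\|u\|^p\|v\|^p$.

For odd $p$, replacing $u$ by $-u$ shows that $T=0$. For $p=2\ell$, we obtain
$$
T=c_p\;\mathbb E\Big[\prod_{r=1}^p\xi\cdot u_r\Big]\;\mathbb E\Big[\prod_{r=1}^p\xi\cdot v_r\Big]
$$
for some constant $c_p$, because the right side has the same symmetries and the same form on the diagonal. Taking traces, the iterated Laplacian of $H$ satisfies
$$
\Delta^\ell H(0)=c_p\,\big(\mathbb E\|\xi\|^{2\ell}\big)^2 .
$$
On the other hand, $\Delta^\ell H(0)=\int\Psi\,\Delta^\ell\gamma=0$, since $\Delta^\ell\gamma$ is radial. So $c_p=0$.

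Rank-one matrices span $\mathbb R^{d\times d}$, so all derivatives of $H$ vanish at $0$, and $H=0$. Gaussian convolution is injective on tempered distributions. Therefore $\Psi=0$. ∎

For $z\in\mathbb R^n$, let $ez$ denote the profile $(z_1e,\dots,z_ne)$. Put $m(z)=e\cdot g(ez)$.

**Lemma 4.** *$g(x)=\mathbb E[\xi\,m(\xi^Tx)]$ for every profile $x$.*

*Proof.* Define $F(X)=y\cdot g(x)$ on $d\times(n+1)$ matrices $X=(y,x)$, with $y$ as column $0$. Then $F$ is continuous, homogeneous of degree $2$, and satisfies $F(OX)=F(X)$.

We check that $F$ satisfies (4). For $i=j=0$, both sides vanish. If exactly one of $i,j$ is $0$, the equation is the symmetry of a Jacobian in Lemma 1. For $i,j\ge1$, Lemma 1 shows that $\partial_{ai}\partial_{bj}g_c$ is symmetric in $(a,c)$ and in $(b,c)$. It is therefore symmetric in $(a,b)$.

Fix $X$. The function $A\mapsto F(AX)$ on $\mathbb R^{d\times d}$ also satisfies (4). For smooth $F$, this follows from the chain rule:
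$$
\partial_{ar}\partial_{bs}[F(AX)]=\sum_{i,j}X_{ri}X_{sj}\,(\partial_{ai}\partial_{bj}F)(AX).
$$
In general, mollify $F$, which preserves (4), and pass to the locally uniform limit.

Let $\Psi(A)=\mathbb E_O\,F(AOX)$, with $O$ a uniform orthogonal matrix. Lemma 3 applies to $\Psi$, and gives
$$
F(X)=\Psi(I)=d\,\Psi(ee^T).
$$
The vector $u=O^Te$ is uniform on the sphere, so this identity reads
$$
y\cdot g(x)=d\;\mathbb E\big[(u\cdot y)\,m(u^Tx)\big]=\mathbb E\big[(\xi\cdot y)\,m(\xi^Tx)\big].
$$
The last step uses the homogeneity of $m$. Since $y$ is arbitrary, the lemma follows. ∎

### A.3 The Line

**Lemma 5.** *The set function $w(S)=m(\mathbf 1_S)$ is a balanced capacity, and $m=m_w$.*

*Proof.* The function $m$ is Lipschitz, odd and homogeneous, and $m(z+\alpha\mathbf 1)=m(z)+\alpha$. By (3), it is nondecreasing in each coordinate. These facts make $w$ a balanced capacity.

Let $\eta(z)=h(ez)$. Applied to collinear profiles, (3) gives $\partial_i\eta=z_i\,\partial_im$ almost everywhere in $\mathbb R^n$. Equating the mixed distributional derivatives of $\eta$ yields
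$$
(z_i-z_j)\,\partial_i\partial_jm=0\qquad(i\ne j).
$$
Consider an open cone on which the coordinates have a fixed strict order. There, $\partial_i\partial_jm=0$ for $i\ne j$. Differentiating $\sum_j\partial_jm=1$ gives $\partial_i^2m=0$ as well. So $m$ is affine on the closed cone, and linear because $m(0)=0$.

The function $m_w$ is also linear on this cone, since each $q_\tau$ selects a fixed coordinate there. Moreover, $q_\tau(\mathbf 1_S)$ equals $1$ if $w(S)>\tau$ and $0$ otherwise. So $m_w(\mathbf 1_S)=w(S)$. The indicator vectors in the closed cone span $\mathbb R^n$, which gives $m=m_w$. ∎

*Proof of Proposition 1.* Lemmas 4 and 5 give $g=g_w$. Lemma 1 then gives $h=h_w+h(0)$.

For uniqueness, let $w$ be any balanced capacity. Then $m_w(-\mathbf 1_S)=w([n]\setminus S)-1=-w(S)$. By (1),
$$
g_w(\alpha e\mathbf 1_S)=\alpha\,w(S)\,e\qquad(\alpha\in\mathbb R). \tag{5}
$$
So $g_w$ determines $w$. ∎

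*Proof of Theorem 1.* Proposition 1 gives $L=L_w+c$, with $c=L(0,0)\ge0$. By translation, $c$ is the loss of the common target at every unanimous profile. Conversely, a rule with loss $L_w+c$ is strategyproof because the sliced rule is. ∎

## B PROOFS OF SECTION 4

### B.1 Proof of Theorem 2

(a) The output is an average of votes, so it lies in their convex hull. Anonymity is clear. Neutrality follows from the identity $M_{Ox+v}(\xi)=M_x(O^T\xi)+\xi\cdot v$.

Fix $t$, and let $\varphi(\xi)=M_x(\xi)-\xi\cdot t$. This function is Lipschitz and odd. Its Hermite expansion $\varphi=\sum_{p\ge1}\varphi_p$ thus has no constant term.

We use two standard facts. First, $\nabla\varphi_p$ has Hermite degree $p-1$, and $\mathbb E\|\nabla\varphi_p\|^2=p\,\mathbb E\varphi_p^2$. Second, by Mehler's formula, the averaging in Definition 3 multiplies the component of degree $p-1$ by $\tau^{(p-1)/2}$. Since $\mathrm{Lm}(x)-t$ is this average of $\nabla\varphi$,
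$$
\mathbb E\|\mathrm{Lm}(x)-t\|^2=\int_0^1\sum_{p\ge1}p\,\tau^{p-1}\,\mathbb E\varphi_p^2\,d\tau=\mathbb E\varphi^2=L_{\rm med}(t,x).
$$
This is the loss of a sliced rule, so the localized median is strategyproof.

For every $\xi$, at least $(n+1)/2$ votes satisfy $|\xi\cdot(x_i-t)|\ge|\varphi(\xi)|$. Let $G$ be a set of $n-f$ voters whose votes are within $\Delta$ of $t$. Then
$$
\Big(\frac{n+1}2-f\Big)\varphi(\xi)^2\le\sum_{i\in G}\big(\xi\cdot(x_i-t)\big)^2 .
$$
Taking expectations gives the stated bound, and hence resilience.

(b) Theorem 1 gives $L=L_w$. By (5), resilience forces $w(S)=0$ whenever $|S|<n/2$. Since $w$ is balanced, it is the majority capacity. ∎

### B.2 Proof of Theorem 3

We use the geometric Brascamp–Lieb inequality (Ball, 1989) in Gaussian form. If unit vectors $u_i$ and weights $c_i>0$ satisfy $\sum_ic_iu_iu_i^T\preceq I$, then, for nonnegative measurable $F_i$ and a standard normal $Z$,
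$$
\mathbb E\prod_iF_i(\xi\cdot u_i)^{c_i}\le\prod_i\big(\mathbb EF_i(Z)\big)^{c_i}. \tag{6}
$$
The usual statement assumes that the sum equals $I$. One reduces to it by adding vectors with $F_i=1$.

Translate so that $o=0$. Write $M=M_x(\xi)$ and $\rho^2=\mathbb EM^2=L(0,x)$. We bound $\rho^2$ and $\sum_i\sqrt{L(x_i,x)}$, which suffices by Jensen's inequality.

Since $|M|\le\frac2n\sum_i|\xi\cdot x_i|$, we have $\rho\le2\bar r$. Also $\sqrt{L(x_i,x)}\le r_i+\rho$. This settles the cases $\lambda\ge1/12$ and $\rho=0$. Assume from now on that $\lambda<1/12$ and $\rho>0$.

**Tails of the median.** For $s>0$, let $p=\frac1n\sum_i\mathbb P[\xi\cdot x_i>s]$, which lies in $(0,1/2)$. For $\beta>0$, inequality (6) with $c_i=1/(n\lambda)$ and the AM–GM inequality give
$$
\mathbb E\exp\Big(\frac\beta{n\lambda}\sum_i\mathbf 1\{\xi\cdot x_i>s\}\Big)\le\big(1-p+p\exp\beta\big)^{1/\lambda}.
$$
If $M>s$, the sum exceeds $n/2$. Markov's inequality with $\beta=\log\frac{1-p}p$, and symmetry, yield
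$$
\mathbb P[|M|>s]\le2\big(1-(1-2p)^2\big)^{1/(2\lambda)}.
$$

By log-concavity, $\mathbb P[|Z|>y]\le\exp(-y\sqrt{2/\pi})\le2/(2+y)$. Together with Jensen's inequality, this gives
$$
1-2p\ \ge\ \psi(s):=\frac1n\sum_i\frac s{s+2r_i}\ \ge\ \frac s{s+2\bar r}.
$$
Set $\psi(0)=0$ and $V=\psi(|M|)$. Since $\psi$ is continuous and increasing on $(0,\infty)$, we obtain
$$
\mathbb P[V>y]\le2(1-y^2)^{1/(2\lambda)}\quad(0\le y<1),\qquad |M|\le\frac{2\bar r\,V}{1-V}.
$$

**Moments.** For $j\in\{2,4\}$, the derivative of $y^j(1-y)^{-2}$ is at most $8j\,y^{j-1}(1-y^2)^{-3}$. Since $\frac1{2\lambda}-3\ge\frac1{4\lambda}$,
$$
\mathbb E\frac{V^j}{(1-V)^2}\le16j\int_0^\infty y^{j-1}\exp\Big(-\frac{y^2}{4\lambda}\Big)dy .
$$
The right side equals $64\lambda$ for $j=2$ and $512\lambda^2$ for $j=4$. Hence
$$
\rho^2\le256\,\lambda\bar r^2,\qquad \mathbb E[M^2V^2]\le2048\,\lambda^2\bar r^2 .
$$
The first bound is the first claim of the theorem.

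Next, $M^2V^2\ge(M^2-\rho^2/4)\,\psi(\rho/2)^2$ pointwise, and $\psi(\rho/2)\ge\psi(\rho)/2$. So $\mathbb E[M^2V^2]\ge\frac3{16}\rho^2\psi(\rho)^2$, and
$$
\rho\,\psi(\rho)\le105\,\lambda\bar r .
$$

**Total distance.** Since $0$ is a geometric median, we can assign vectors $u_i$ of norm at most $1$ to the voters with $r_i=0$ so that $\sum_iu_i=0$. Let
$$
\delta_i=\sqrt{L(x_i,x)}-r_i+u_i\cdot g(x).
$$
From $\|g(x)\|\le\rho$ we get $\delta_i\le2\rho$. We also have $L(x_i,x)=r_i^2-2x_i\cdot g(x)+\rho^2$ and $2r_i\sqrt{L(x_i,x)}\le L(x_i,x)+r_i^2$, which give $2r_i\delta_i\le\rho^2$. Thus $\delta_i\le3\rho^2/(\rho+2r_i)$, and
$$
\frac1n\sum_i\sqrt{L(x_i,x)}-\bar r=\frac1n\sum_i\delta_i\le3\rho\,\psi(\rho)\le315\,\lambda\bar r .
$$
The theorem holds with $C=315$. ∎

## C PROOFS OF SECTION 5

Since $\mathrm{Err}^2\le\mathrm{Risk}$, both lower bounds are trivial if $\mathrm{Err}=\infty$. We assume that it is finite.

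### C.1 Symmetrization

Let $\mathcal P$ be the family of laws under which the votes are independent, some $f$ of them have law $\mathcal N(a,I)$ for a common $a$, and the others have law $\mathcal N(0,I)$. Each is a mixture of the laws allowed in Section 5, with $\mu=0$.

**Lemma 6.** *Given a strategyproof rule with $\mathrm{Err}<\infty$, there is an anonymous sliced rule such that, for every $P\in\mathcal P$,*
$$
\mathbb E_P\|g_w(x)\|\le\mathrm{Err},\qquad \mathbb E_P\,L_w(0,x)\le\mathrm{Risk}.
$$

*Proof.* For $v\in\mathbb R^d$, define
$$
g^v(x)=g(x+v)-v,\qquad 2h^v(x)=L(v,x+v)-L\big(v,(v,\dots,v)\big).
$$
This pair is implementable and $h^v(0)=0$. For all $P\in\mathcal P$, it satisfies
$$
\mathbb E_P\|g^v\|\le\mathrm{Err},\qquad \mathbb E_P\max(2h^v,0)\le\mathrm{Risk}. \tag{7}
$$
Averaging pairs preserves these bounds, by convexity.

We first bound the pairs pointwise. By (3), $g^v$ is monotone in each vote. A monotone map $G$ satisfies $G(s)\cdot(s'-s)\le\|G(s')\|\,\|s'-s\|$. Taking positive parts and integrating gives
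$$
\|G(s)\|\le C_d\int_{\|s'-s\|\le1}\|G(s')\|\,ds' .
$$
Apply this to each vote in turn. The standard Gaussian law belongs to $\mathcal P$ and has a positive continuous density. So (7) bounds $g^v$ on compact sets, uniformly in $v$. By (3) and $h^v(0)=0$, the same holds for $h^v$.

Let $(g_R,h_R)$ be the average of $(g^v,h^v)$ over $v\in[-R,R]^d$, for $R\in\mathbb N$. We have $g^v(x+y)=g^{v+y}(x)+y$. The uniform bound therefore gives, for all $x$ and $y$,
$$
g_R(x+y)-g_R(x)-y\to0\qquad(R\to\infty).
$$

The sequence $(g_R,h_R)$ is bounded in $L^2$ for a suitable everywhere positive weight. By weak compactness and Mazur's lemma, some sequence of convex combinations of its tails converges almost everywhere. Let $(\bar g,\bar h)$ be the pointwise limit of these combinations along a free ultrafilter.

This pair is defined everywhere and is implementable. It has $\bar h(0)=0$, and $\bar g$ commutes with translations. By Lemma 1, it is continuous. It agrees with the almost-everywhere limit, and the laws in $\mathcal P$ have densities. So Fatou's lemma gives (7) for $(\bar g,\bar h)$.

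Finally, average $(O^{-1}\bar g(Ox),\bar h(Ox))$ over orthogonal matrices $O$ and over permutations of the votes. The family $\mathcal P$ is invariant under both operations, so (7) persists. By Proposition 1, the resulting pair is $(g_w,h_w)$. By (5), $w(S)$ depends only on $|S|$. Since $2h_w=L_w(0,\cdot)\ge0$, the lemma follows. ∎

### C.2 Proof of Theorem 4

Take the rule of Lemma 6, with weights $\pi_j$ as in (2). Start from $n$ standard Gaussian votes, add $Re$ to $f$ of them, and let $R\to\infty$.

The projections of the other $N$ votes on $\xi/\|\xi\|$ are independent standard normals, independent of $\xi$. Denote their order statistics by $Z_{(j)}$, with $Z_{(j)}=-\infty$ for $j<1$ and $Z_{(j)}=+\infty$ for $j>N$. Then
$$
\frac{(\xi^Tx)_{(j)}}{\|\xi\|}\ \longrightarrow\
\begin{cases}Z_{(j)}&\text{if }\xi\cdot e>0,\\ Z_{(j-f)}&\text{if }\xi\cdot e<0.\end{cases} \tag{8}
$$

**Lower bound on the risk.** Let $s_j=\mathbb EZ_{(j)}^2\in(0,\infty]$. By (2), (8) and Fatou's lemma,
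$$
\mathrm{Risk}\ge\frac d2\sum_j\pi_j\,(s_j+s_{j-f}).
$$

The sequence $(s_j)$ is convex. To see this, write $Z_{(j)}=\Phi^{-1}(U_{(j)})$, where $\Phi$ is the normal distribution function and the $U_{(j)}$ are uniform order statistics. The function $(\Phi^{-1})^2$ is convex, since its derivative at $\Phi(z)$ is $2z/\Phi'(z)$, which increases with $z$. Given its two neighbours, $U_{(j)}$ is uniform between them. Hence $2s_j\le s_{j-1}+s_{j+1}$.

By symmetry, $\sum_jj\pi_j=k$. Also $s_{k-f}=s_k$, because $k+(k-f)=N+1$. Jensen's inequality gives $\mathrm{Risk}\ge d\,s_k$.

**Lower bound on the error.** We have
$$
\mathrm{Err}\ge\mathbb E[e\cdot g_w(x)]=\sum_j\pi_j\,\mathbb E\big[(\xi\cdot e)(\xi^Tx)_{(j)}\big].
$$
Each integrand is nondecreasing in $R$, and integrable at $R=0$. By monotone convergence and (8), finiteness of $\mathrm{Err}$ forces $\pi$ to be supported on $f<j\le N$, and
$$
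\mathrm{Err}\ge\frac12\,\mathbb E\big[|\xi\cdot e|\,\|\xi\|\big]\sum_j\pi_j\,\mathbb E\big[Z_{(j)}-Z_{(j-f)}\big].
$$
Polar decomposition gives
$$
\mathbb E\big[|\xi\cdot e|\,\|\xi\|\big]=\frac{d\;\mathbb E|\xi\cdot e|}{\mathbb E\|\xi\|}\ge\sqrt{2d/\pi}.
$$
Since $(\Phi^{-1})'\ge\sqrt{2\pi}$, each expected gap is at least $\sqrt{2\pi}\,f/(N+1)$. Therefore $\mathrm{Err}\ge f\sqrt d/(N+1)\ge f\sqrt d/n$.

**Upper bound.** Consider the median of $N$ independent standard normals and $f$ fixed numbers. Fix $y>0$. Let $p=\mathbb P[Z>y]<1/2$ and $T(j)=\mathbb P[\mathrm{Bin}(N,p)\ge j]$. If $\ell$ of the fixed numbers exceed $y$, then at most $f-\ell$ lie below $-y$. Hence
$$
\mathbb P[|\mathrm{median}|>y]\le T(k-\ell)+T(k-f+\ell).
$$
The two arguments sum to $N+1$. For $j\le N/2$, the binomial mass at $j$ is at least the mass at $N-j$. So moving the arguments apart cannot decrease the right side. It is therefore at most
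$$
T(k-f)+T(k)=\mathbb P[|Z_{(k)}|>y].
$$
The median thus has second moment at most $s_k$. Summing over coordinates bounds the risk of the coordinate-wise median by $d\,s_k$. Conditioning on $\xi$ in $L_{\rm med}$ gives the same bound for the localized median. Both rules are strategyproof, so both attain the lower bound. ∎

**Remark 1** (the rate without incentives). We recall the standard estimator behind the comparison in Section 5. Let $\varepsilon=f/n\le1/4$, and take a $1/2$-net $\mathcal U$ of the unit sphere with at most $5^d$ points. Let $\hat\mu$ minimize $\max_{u\in\mathcal U}|u\cdot\hat\mu-M_x(u)|$. Then
$$
\|\hat\mu-\mu\|\le4\max_{u\in\mathcal U}|M_x(u)-u\cdot\mu| .
$$
Each $M_x(u)$ lies between the honest projections of ranks $k-f$ and $k$. Binomial tail bounds then give
$$
\mathbb P\big[|M_x(u)-u\cdot\mu|>C'\varepsilon+y\big]\le2\exp(-c'ny^2)\qquad(y>0),
$$
with absolute constants $C',c'>0$. A union bound over $\mathcal U$ yields risk $O(\varepsilon^2+d/n)$.
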